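\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\qed{\hfill$\square$\medskip}
\begin{document}

\noindent{\large\bf Discrete conformal invariance, and its continuous extension}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Correlators with a discrete scale symmetry may contain log-periodic factors. We study Euclidean systems in $d\ge2$ dimensions whose assumed symmetry is entirely discrete: a group of finite covolume with a cusp, generated by reflections in planes and spheres. If the correlators are continuous, reflection positive, and grow at most factorially, we prove that all $n$-point functions are invariant under the full conformal group. Log-periodic factors then disappear, and logarithmic multiplets reduce to ordinary ones. In two dimensions, invariance under PSL$_2(\mathbb Z[i])$ thus extends to PSL$_2(\mathbb C)$. No continuous symmetry, stress tensor, or operator product expansion is assumed.\\
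\\
PACS: 11.10.Cd, 11.25.Hf
\end{abstract}

\section{Introduction}

A quantity which is covariant only under the powers of one dilatation $x\to\lambda x$ has the form
\begin{equation}\label{lp}
{\cal O}(x)=x^{-\Delta}P\left(\frac{\ln x}{\ln\lambda}\right),
\end{equation}
with $P$ of period one. This is discrete scale invariance \cite{sor}. One would like to know which further assumptions make $P$ constant.

Abed-Pour, Aghamohammadi, Khorrami and Rahimi Tabar \cite{aakr} studied the closed subgroups of the conformal group in one and two dimensions. They wrote down log-periodic correlators, ordinary and logarithmic, for discrete scalings alone and for discrete scalings combined with either translations or special conformal transformations. They also showed that a closed group containing $z\to z+\alpha$, $z\to z/(1-az)$ and $z\to e^\mu z$, with $\alpha$, $a$ and $\Re\mu$ nonzero, contains continuous scalings. This enhancement depends on the scaling having its centers at $0$ and $\infty$. With other centers the three kinds of transformation can lie in a discrete group, and group theory gives no enhancement. We show that unitarity does.

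Other enhancement results start from a continuous spacetime symmetry. The arguments from scale to conformal invariance in two dimensions \cite{pol} and in four \cite{lpr}, including the recent theorem of \cite{oai}, assume Poincar\'e invariance and a stress tensor. The theory of reflection positive conformal representations \cite{lm,no} assumes the continuous group. Closer in spirit is the use of reflection positivity to obtain rotation invariance of two-point functions in lattice models \cite{qiu}. Discrete subgroups of the conformal group were proposed as symmetries of boundary theories in discrete holography \cite{bdf,jze}, mainly for $d=1$. We know of no earlier result which derives conformal invariance of all correlators from such a subgroup.

Section 2 describes the groups. Section 3 finds what the symmetry alone implies. In section 4 we add reflection positivity, state the main theorem, and obtain the analytic properties needed. Section 5 proves the theorem. Section 6 treats logarithmic partners, and shows that finite covolume cannot be dropped. The cases of $d=1$ and of groups without cusps remain open.

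\section{Reflection subgroups of the conformal group}

Let $d\ge2$, and let $G$ be the group of orientation-preserving M\"obius transformations of $S^d=\mathbb R^d\cup\{\infty\}$. Write $I$ for the unit inversion. Let $U_\infty$ be the group of translations, and $U_\xi=gU_\infty g^{-1}$ when $\xi=g\infty$. For $\xi\ne\xi'$, the groups $U_\xi$ and $U_{\xi'}$ generate $G$.

Regard $S^d$ as the boundary of hyperbolic space $\mathbb H^{d+1}$. Take a non-compact Coxeter polyhedron of finite volume there, and let $\Gamma$ be the discrete group generated by the reflections in its faces. Put $\Gamma^+=\Gamma\cap G$. A {\em mirror} is a sphere or plane of $S^d$ fixed by a reflection in $\Gamma$. A {\em mirror ball} is either of its two open sides. The {\em cusps} are the images of the ideal vertices of the polyhedron, and they form a countable set. We put one cusp at $\infty$.

We use three facts. The first two are standard \cite{rat}.
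\begin{itemize}
\item[i)] The flat mirrors generate a crystallographic group of $\mathbb R^d$. Their normals span $\mathbb R^d$, and each belongs to an equally spaced family of parallel mirrors.
\item[ii)] The orbit $\Gamma^+\infty$ is dense in $S^d$. The pairs of fixed points of loxodromic elements of $\Gamma^+$ are dense in $S^d\times S^d$.
\item[iii)] Every point $\xi$ which is not a cusp lies in arbitrarily small mirror balls.
\end{itemize}
For iii), follow a geodesic ray from the interior of the polyhedron to $\xi$. If it crossed only finitely many walls of the tiling, it would end in one tile, and $\xi$ would be a cusp. So it crosses infinitely many. The walls are locally finite, so the balls they cut off shrink to $\xi$.

The simplest example is the group $\Gamma_d$ generated by
\begin{equation}\label{gd}
x^\mu\to-x^\mu,\qquad x^\mu\to1-x^\mu\quad(\mu=1,\dots,d),\qquad x\to x/x^2 .
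\end{equation}
Its polyhedron is the part of the chimney over the cube $[0,\frac12]^d$ lying above the unit hemisphere. The dihedral angles are $\pi/2$ and $\pi/3$, and the volume is finite exactly when $d\le4$.

For $d=2$, $\Gamma_2^+$ is the Picard group PSL$_2(\mathbb Z[i])$. It contains $z\to z+1$ and $z\to z/(1-z)$, while its only elements of the form $z\to e^\mu z$ are $z\to\pm z$. It is therefore an exception to the last case of the two-dimensional classification in \cite{aakr}. It does contain scalings about other centers: for example, $z\to(2z+1)/(z+1)$ is conjugate to a dilatation.

\section{Systems with discrete conformal invariance}

A multiplet of quasi-primary fields is specified by a real finite-dimensional representation
\[
\rho(\lambda R)=\lambda^\Delta\rho(R),\qquad\lambda>0,\quad R\in{\rm O}(d).
\]
The matrix $\Delta$ may have complex eigenvalues, and Jordan blocks of any size. The latter describe logarithmic partners. An insertion $\phi(x,v)$ is linear in the polarization $v$, and a M\"obius map $g$ acts by
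\begin{equation}\label{act}
g\,\phi(x,v)=\phi\big(gx,\rho(g'(x))v\big).
\end{equation}
At infinity we define $\phi(\infty,v)=I\phi(0,v)$. This insertion is fixed by translations.

A {\em monomial} $X$ is an unordered product of insertions at distinct points. Its correlator $W(X)$ is a complex number, multilinear in the polarizations, with $W(1)=1$. We assume:
\begin{itemize}
\item[(A1)] $W$ is continuous at distinct points of $S^d$.
\item[(A2)] $W(\gamma X)=W(X)$ for $\gamma\in\Gamma^+$.
\end{itemize}
Any correlator involves finitely many multiplets, so we may suppose that there are finitely many.

The following lemma reduces conformal invariance to translation invariance in the presence of one field at infinity.

\begin{lemma}\label{spread}
Let $n\ge2$. Suppose that, for a dense set of points $\xi$, we have $W(uX)=W(X)$ for all $u\in U_\xi$ and all $n$-point monomials $X$ with an insertion at $\xi$. Then the $n$-point functions are $G$-invariant.
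\end{lemma}

\noindent{\em Proof.} By (A1) the hypothesis holds for every $\xi$. Let $X$ have insertions at $\xi$ and $\xi'$. For $g\in G$ and $u\in U_\xi\cup U_{\xi'}$,
\[
W(guX)=W\big((gug^{-1})gX\big)=W(gX).
\]
These elements $u$ generate $G$, so $W(gX)$ does not depend on $g$.\qed

The two-point functions are already fixed by (A1) and (A2). The argument is a version of Hopf's argument for ergodicity on pairs of points; see \cite{sul} for background.

Split the multiplets so that, in each, all eigenvalues of $\Delta$ have the same real part. Take two of them, with real parts $\Delta_1$ and $\Delta_2$. Write a loxodromic element of $\Gamma^+$ as $g(\lambda R)g^{-1}$ with $\lambda<1$, and define bilinear forms
\[
\omega_y(w,v)=W\big(g[\phi(\infty,w)\phi(y,v)]\big).
\]
By (A2), $\omega_y=\Sigma\,\omega_{\lambda Ry}$, where
\[
(\Sigma\omega)(w,v)=\omega\big(\rho_1(\lambda^{-1}R)w,\rho_2(\lambda R)v\big).
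\]
All eigenvalues of $\Sigma$ have modulus $\lambda^{\Delta_2-\Delta_1}$.

If $\Delta_1\ne\Delta_2$, then $\omega_0=0$, and by ii) and (A1) the two-point function vanishes. If $\Delta_1=\Delta_2$, then
\[
\Sigma^{-j}(\omega_y-\omega_0)=\omega_{(\lambda R)^jy}-\omega_0\to0\qquad(j\to\infty).
\]
Powers of a matrix with unimodular eigenvalues send no nonzero vector to zero in the limit. So $\omega_y=\omega_0$, and Lemma \ref{spread} applies, the points $g\infty$ being dense. All two-point functions are thus $G$-invariant. Taking one field to be the identity gives the same for one-point functions.

Sending one point to infinity, we obtain
\begin{equation}\label{two}
W\big(\phi(x,v)\phi(x',v')\big)=\omega\big((u^2)^{-\Delta}\rho(R_u)v,\,v'\big),\qquad u=x-x',
\end{equation}
where $R_u=1-2uu^T/u^2$ and $\omega$ is a constant bilinear form.

Three-point functions are not fixed. Let $o(x_1,x_2,x_3)\in\mathbb H^{d+1}$ be the center of the ideal triangle with these vertices. For any bounded continuous $\Gamma$-invariant function $h$, the scalar correlator
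\begin{equation}\label{three}
\frac{h\big(o(x_1,x_2,x_3)\big)}{|x_1-x_2|^\Delta|x_2-x_3|^\Delta|x_3-x_1|^\Delta}
\end{equation}
satisfies (A1) and (A2). If $x_1,x_3$ are the centers of a dilatation in $\Gamma^+$, and are moved to $0,\infty$, then (\ref{three}) has the form (\ref{lp}) along each ray. So the symmetry allows an infinite-dimensional family of log-periodic correlators.

\section{Discrete conformal invariance plus reflection positivity}

We now add Euclidean unitarity, and a growth condition of the factorial type used in \cite{os}.
\begin{itemize}
\item[(A3)] For every mirror ball $D$, with reflection $\theta$, and all monomials $X_1,\dots,X_l$ supported in $D$, the matrix $W(\theta X_i\cdot X_j)$ is positive semidefinite.
\item[(A4)] For every $\delta>0$ there are $C,\nu$ such that
\[
\big|W\big(\phi(x_1,v_1)\cdots\phi(x_n,v_n)\big)\big|\le C^n(n!)^\nu|v_1|\cdots|v_n|
\]
whenever the points $x_i\in\mathbb R^d$ are at least $\delta$ apart.
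\end{itemize}
Unitary generalized free fields, for example, satisfy both.

\begin{theorem}\label{main}
Let $d\ge2$, and let $\Gamma$ be a reflection group of finite covolume with a cusp at $\infty$. If {\rm(A1)--(A4)} hold, then $W(gX)=W(X)$ for every monomial $X$ and every $g\in G$.
\end{theorem}

Below, $C$ and $q$ denote large constants and $\kappa$ a small positive one. They may change from line to line.

By (A3), each mirror ball has a Hilbert space \cite{os}, spanned by vectors $[X]$ with $\langle[X'],[X]\rangle=W(\theta X'\cdot X)$. If $X$ is inside the ball and $Y$ is outside its closure, then
\begin{equation}\label{pair}
W(Y\cdot X)=\langle[\theta Y],[X]\rangle .
\end{equation}

We recall a standard fact \cite{gla}. Let $f$ be a Hilbert-space-valued function on an open set of real points of a convex complex domain $\Omega$. If $\langle f(x'),f(x)\rangle$ extends holomorphically to a kernel $K$ on $\Omega^*\times\Omega$, the star denoting complex conjugation, then $f$ extends holomorphically to $\Omega$, with $\|f(z)\|^2=K(\bar z,z)$. Indeed, the squared norms of the Taylor coefficients of $f$ are diagonal Taylor coefficients of $K$, so the series converges in every polydisc contained in $\Omega$.

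By (\ref{two}), the vector $[\phi(x,v)]$ is therefore real-analytic throughout any mirror ball.

For flat mirrors we need more. Choose one parallel family, and normalize the coordinates so that the planes $t\in\mathbb Z$ are mirrors. Write $\tau_c$ for the translation $t\to t+c$, so that $\tau_2\in\Gamma^+$. Choose a second family, with normal $e_t\cos\alpha+e_r\sin\alpha$, where $e_r\perp e_t$ and $0<\alpha<\pi$. Write $x=(t,r,x_\perp)$, hold $x_\perp$ fixed, and treat $z=t+ir$ and $\tilde z=t-ir$ as independent complex variables. Set
\[
\Pi_\beta(a)=\{(z,\tilde z):\ \Re(e^{-i\beta}z)>a,\ \Re(e^{i\beta}\tilde z)>a\}.
\]
Its real points form the half-plane $t\cos\beta+r\sin\beta>a$.

If the boundary of this half-plane is a mirror, then $[\phi(x,v)]$ is holomorphic in $\Pi_\beta(a)$, and
\begin{equation}\label{tube}
\|[\phi(x,v)]\|\le C(1+|z|+|\tilde z|)^q\qquad\hbox{in }\Pi_\beta(a+1).
\end{equation}
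To see this, rotate to $\beta=0$. For $u=x-\theta x'$, the combinations $u_t\pm iu_r$ continue to $z+\overline{z'}-2a$ and $\tilde z+\overline{\tilde z'}-2a$. Both have positive real part. Their product is $u^2$, and $\rho(R_u)$ is a Laurent polynomial in their ratio. So (\ref{two}) gives the required kernel.

Small values of holomorphic functions will be propagated by the two-constants theorem \cite{ran}. It says that if $|f|\le1$ in a plane domain, and $|f|\le\eta\le1$ on a segment or disc inside it, then $|f(w)|\le\eta^{\varpi(w)}$. Here $\varpi(w)>0$ is the harmonic measure of the segment or disc.

\begin{lemma}\label{const}
Let $f$ be holomorphic for $\Re w_1,\Re w_2>0$, with $|f|\le S(1+|w|)^q$. Suppose $|f|\le S\eta$, with $\eta\le1$, on an open piece $E$ of a totally real two-plane in this domain. Then, for $\Re w_1,\Re w_2\ge1$,
\[
|f(w)|\le CS(1+|w|)^{2q}\,\eta^{\kappa(1+|w|)^{-4}},
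\]
where $C$ and $\kappa$ depend only on $E$ and $q$.
\end{lemma}

\noindent{\em Proof.} Divide by $S(1+w_1)^q(1+w_2)^q$ to get a bounded function. The two-constants theorem, applied in the two real coordinates of $E$, bounds it by $C\eta^\kappa$ on a fixed bidisc. Now apply the theorem in $w_1$ and in $w_2$. In the half-plane, a fixed disc has harmonic measure at least $\kappa(1+|w_j|)^{-2}$ when $\Re w_j\ge1$.\qed

The last ingredient lets us move two groups of fields in complex time.

\begin{lemma}\label{energy}
Suppose the correlators with at most $2m$ points are translation invariant. Let $A$ and $B$ be monomials with at most $m$ insertions each, supported in $t>0$ and $t<0$ respectively. Let $M$ be a product of two insertions with unit polarizations, in $0\le t\le2$ and at least a unit distance apart. Then there is $b_0\ge4$ such that
\[
W(M\cdot\tau_bA\cdot\tau_{-b'}B)
\]
extends holomorphically to $\Re b>b_0$, $\Re b'>2$, and is bounded there by $C(1+|b|)^q$. The constants do not depend on $M$, and $b_0$ can be chosen locally constant in the positions of $A$ and $B$.
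\end{lemma}

\noindent{\em Proof.} Work in the Hilbert space of $t>0$. For an operator $Q$ which is symmetric on an invariant domain, repeated use of the Schwarz inequality gives the multiple reflection bound \cite{gj}
\begin{equation}\label{mult}
|\langle\psi,Q\psi\rangle|\le\|\psi\|^{2-2/j}\langle\psi,Q^j\psi\rangle^{1/j},\qquad j=2,4,8,\dots
\end{equation}

On the span of the vectors with at most $m$ insertions, the maps $[X]\to[\tau_cX]$, $c\ge0$, form a symmetric semigroup. It is continuous by (A1). Its orbits are bounded by (A4), so it is contractive by (\ref{mult}). It therefore equals $e^{-cH}$ with $H\ge0$. Put $T=e^{-2H}$.

On the span of all the vectors $[X]$, define $\hat M[X]=[\tau_2M\cdot\tau_6X]$. By (A2) it has the formal adjoint $\hat M^*[X]=[\tau_4\theta M\cdot\tau_6X]$. So $\hat M$ is well defined and closable, and for large real $b,b'$,
\begin{equation}\label{mat}
W(M\cdot\tau_bA\cdot\tau_{-b'}B)=\big\langle e^{-(b'-2)H}[\theta B],\ \hat Me^{-(b-4)H}[A]\big\rangle .
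\end{equation}

Let $P$ be a polynomial of degree at most $j$, with $|P|\le1$ on $[0,1]$. By Bernstein's inequality $|P|\le6^j$ on the unit circle, so the moduli of its coefficients sum to at most $(j+1)6^j$. Apply (\ref{mult}) to $Q=\hat M^*\hat M$ and $\psi=P(T)[A]$. We have $\|\psi\|\le\|[A]\|$. Also, $\langle\psi,Q^j\psi\rangle$ is a combination of correlators of at most $2m+4j$ uniformly separated points. So (A4) gives
\begin{equation}\label{bern}
\|\hat MP(T)[A]\|\le Cj^{q_0},
\end{equation}
where $q_0$ depends only on $m$ and $\nu$.

Fix an integer $N>q_0$. For $\Re\sigma>N$, the $N$-th derivative of $\lambda^\sigma$ on $[0,1]$ is bounded by $(N+|\sigma|)^N$. By Jackson's theorem \cite{riv}, there are polynomials $P_j$ of degree at most $j\ge N$ which approximate $\lambda^\sigma$ within $C(1+|\sigma|)^Nj^{-N}$. Apply (\ref{bern}) to $P_{2j}-P_j$, and sum over powers of two. This shows that $T^\sigma[A]$ is in the domain of the closure of $\hat M$, and that
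\[
\|\hat MT^\sigma[A]\|\le C(1+|\sigma|)^N .
\]
This vector is holomorphic in $\sigma$, since it is locally bounded and its scalar products with the dense set of vectors $[X]$ are holomorphic. Equation (\ref{mat}) now gives the claim, with $b_0=2N+4$.\qed

\section{More-point functions with a field at infinity}

We prove Theorem \ref{main} by induction. Assume that the correlators with at most $2m$ points are $G$-invariant. For $m=1$ this was shown in section 3. Let $n=2m+1$ or $2m+2$. We shall prove that
\begin{equation}\label{goal}
W\big(\phi(\infty,w)\cdot\tau_cY\big)=W\big(\phi(\infty,w)\cdot Y\big),\qquad c\in\mathbb R,
\end{equation}
for every monomial $Y$ with $n-1$ finite points.

This is enough. The direction $e_t$ was any normal to a flat mirror, so by i) we get invariance under all of $U_\infty$. By (A2) and ii), the hypothesis of Lemma \ref{spread} then holds.

The left-hand side of (\ref{goal}) has period $2$ in $c$. We show that each nonzero Fourier mode decays exponentially along a complex light ray, which its analyticity does not allow.

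\medskip\noindent{\em Approaching infinity.} The point $\infty$ lies on all flat mirrors, so section 4 cannot be applied to a field placed there. We use instead
\[
\chi_\zeta=I\phi(-\zeta e_r,w),\qquad0\le\zeta\le\varepsilon\le1 .
\]
Thus $\chi_0=\phi(\infty,w)$. For $\zeta>0$, the insertion is at $-e_r/\zeta$, and its polarization has norm at most $C\zeta^{-q}$.

Let $L_J$ denote polynomial interpolation in $\zeta$ at the Chebyshev nodes
\[
\zeta_{J,l}=\varepsilon\sin^2\frac{(2l-1)\pi}{4J}\ \ge\ \frac{\varepsilon}{4J^2},\qquad l=1,\dots,J .
\]
Its norm on $C[0,\varepsilon]$ is $O(1+\ln J)$ \cite{riv}.

Call a configuration of $n-1$ finite points {\em regular} if each point lies in a bounded mirror ball whose closure contains none of the others. The set $\cal R$ of regular configurations is open. By iii) it contains all configurations avoiding the cusps. These are dense, and they form a path-connected set, because the cusps are countable and $d\ge2$. So $\cal R$ is connected and dense.

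By (\ref{pair}), each regular configuration has a box-shaped neighborhood with the following property. In it, $W(\chi_\zeta Y)$ extends holomorphically in any one coordinate, the others being real, to a fixed complex neighborhood. The extension is bounded uniformly in $\zeta\in[0,\varepsilon]$, if $\varepsilon$ is small. We call such a box {\em analytic}.

\begin{lemma}\label{cheb}
Let ${\cal K}\subset\cal R$ be compact. If $\varepsilon$ is small enough, then
\[
\big|(1-L_J)W(\chi_\zeta Y)\big|\le Ce^{-\kappa J}\qquad\hbox{for }Y\in{\cal K},\ \zeta\in[0,\varepsilon].
\]
\end{lemma}

\noindent{\em Proof.} Choose a regular $Y_0$ whose points all lie in one bounded mirror ball. The exterior of that ball is a mirror ball containing $\infty$, and in its Hilbert space $[\chi_\zeta]$ is holomorphic near $\zeta=0$. By (\ref{pair}), for $Y$ near $Y_0$ and small $\varepsilon$, the function $W(\chi_\zeta Y)$ is holomorphic and uniformly bounded in $|\zeta|<2\varepsilon$. Comparison with its Taylor polynomials gives the estimate near $Y_0$.

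Cover $\cal K$ by finitely many analytic boxes, and join these to $Y_0$ by finite chains of overlapping analytic boxes. Take $\varepsilon$ small enough for all of them. On the complex extensions of each box, the remainder is $O(J)$. The two-constants theorem, applied one coordinate at a time, carries an exponential bound from a sub-box to the whole box, with a smaller $\kappa$. Finitely many such steps reach all of $\cal K$.\qed

\noindent{\em The Fourier modes.} Divide the $n-1$ finite insertions into one insertion $\phi(y,v)$, a monomial $A$ in $t>0$, and a monomial $B$ in $t<0$. Each of $A,B$ has at most $m$ insertions, which is possible because $n-2\le2m$. Assume for now that the lines parallel to $e_t$ through the points of $A$ and $B$ contain no cusp. This holds for a dense set of positions.

Fix $y_\perp$ and a nonzero $k\in\pi\mathbb Z$, and define
\begin{equation}\label{mode}
F_\zeta(y,b,b')=\int_0^2dc\;e^{-ikc}\,W\big(\chi_\zeta\cdot\tau_c[\phi(y,v)\cdot\tau_bA\cdot\tau_{-b'}B]\big).
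\end{equation}
Take $b_0$ from Lemma \ref{energy}, and let $E=[b_0+1,b_0+3]^2$. For $\zeta>0$ we have two continuations.
\begin{itemize}
\item[a)] Let $(b,b')\in E$. For a large enough $a>0$, the function $F_\zeta$ is holomorphic in the coordinates $(z,\tilde z)$ of $y$ on $\Pi_0(a)\cup\Pi_\alpha(a)$. It is bounded there by $C\zeta^{-q}(1+|z|+|\tilde z|)^q$.
\item[b)] Let $y=(0,r,y_\perp)$ with $r\ge0$. Then $F_\zeta$ is holomorphic in $\Re b,\Re b'>b_0$. It is bounded there by $C\zeta^{-q}(1+|b|)^q$, uniformly in $r$.
\end{itemize}
For a), choose in each of the two families a mirror lying at least a unit distance beyond all the insertions other than $y$, for all $c,b,b',\zeta$ concerned. Then use (\ref{pair}), (\ref{tube}) and (A4). The two continuations agree on the intersection of the domains, which is convex and contains an open set of real points. For b), use Lemma \ref{energy} with $M=\chi_\zeta\cdot\tau_c\phi(y,v)$.

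Both bounds diverge as $\zeta\to0$. To pass to the limit, set
\[
D_J=(L_{J+1}-L_J)F .
\]
This uses only the values of $F$ at the nodes. So $D_J$ satisfies a) and b), with $\zeta^{-q}$ replaced by a power of $J$, uniformly on $[0,\varepsilon]$.

Choose a real point $y_0\in\Pi_0(a)\cap\Pi_\alpha(a)$ whose line parallel to $e_t$ contains no cusp. For $y=y_0$ and $(b,b')\in E$, the configurations in (\ref{mode}) form a compact subset of $\cal R$. The same holds when $y$ ranges over a small closed square around $y_0$. Fix $\varepsilon$ by Lemma \ref{cheb}, so that $|D_J|\le Ce^{-\kappa J}$ for these $y,b,b'$.

Lemma \ref{const}, applied in each of the two domains, now gives
\begin{equation}\label{d1}
|D_J|\le CJ^q\ell^q\exp(-\kappa J\ell^{-4}),\qquad\ell=1+|z|+|\tilde z|,
\end{equation}
on $\Pi_0(a+1)\cup\Pi_\alpha(a+1)$, for $(b,b')\in E$.

Fix $r_0$ with $r_0\sin\alpha>a+2$. For $r\ge r_0$, the bound (\ref{d1}) applies to $y=(0,r,y_\perp)$. Combining it with b), and using Lemma \ref{const} in $(b,b')$, we get
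\begin{equation}\label{d2}
|D_J|\le CJ^q(r\ell')^q\exp\big(-\kappa J(r\ell')^{-4}\big),\qquad\ell'=1+|b|+|b'|,
\end{equation}
for $\Re b,\Re b'\ge b_0+1$.

The sums over $J$ of (\ref{d1}) and (\ref{d2}) are bounded by powers of $\ell$ and of $r\ell'$. So $L_JF$ converges uniformly in $\zeta\in[0,\varepsilon]$, and locally uniformly in the other variables. At real arguments, its limit at $\zeta=0$ is $F_0$. This is because $L_JF=F$ at the node $\zeta_{J,1}$, which tends to zero, and $F$ is continuous by (A1).

With $b_1=b_0+2$, we have proved the following.
\begin{itemize}
\item[a$'$)] $f(z,\tilde z):=F_0(y,b_1,b_1)$ is holomorphic and polynomially bounded on $\Pi_0(a+1)\cup\Pi_\alpha(a+1)$.
\item[b$'$)] For $r\ge r_0$, the function $F_0((0,r,y_\perp),b,b')$ is holomorphic in $\Re b,\Re b'>b_0+1$, and bounded by a polynomial in $r,|b|,|b'|$.
\end{itemize}

\noindent{\em The light ray.} Translations fix $\chi_0$, so at $\zeta=0$ the correlator in (\ref{mode}) is periodic in $c$. Shifting $c$ gives, for real $|t|<1$,
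\begin{equation}\label{shift}
f(t+ir,t-ir)=e^{ikt}F_0\big((0,r,y_\perp),\,b_1-t,\,b_1+t\big).
\end{equation}
By a$'$) and b$'$), both sides are holomorphic in the rectangle $|\Re t|<1$, $|\Im t|<r-r_0$. So (\ref{shift}) holds there.

Suppose $k>0$. Put $t=is$, $p=r+s$ and $p'=r-s$. The factor $e^{ikt}$ becomes $e^{-ks}$, and for large $p$ we obtain
\begin{equation}\label{decay}
|f(ip,-ip')|\le Cp^qe^{-kp/2},\qquad r_0+1\le p'\le r_0+2 .
\end{equation}

Fix any $\tilde z$ with $\Re\tilde z>a+1$ and $\Re(e^{i\alpha}\tilde z)>a+1$. Such points form a nonempty open set. The two-constants theorem in the second variable turns (\ref{decay}) into $|f(ip,\tilde z)|\le Ce^{-\kappa p}$.

Next apply it in the first variable, in the rectangle $|\Re z|<a+3$, $|\Im z-p|<1$. For large $p$, this rectangle lies in the half-plane $\Re(e^{-i\alpha}z)>a+1$. The result is
\begin{equation}\label{edge}
|f(a+2+ip,\tilde z)|\le Ce^{-\kappa p}\qquad(p\to+\infty).
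\end{equation}

But $f(\cdot,\tilde z)$ is holomorphic and polynomially bounded in $\Re z>a+1$. A nonzero function of this kind satisfies \cite{koo}
\[
\int_{-\infty}^\infty\frac{\ln|f(a+2+ip,\tilde z)|}{1+p^2}\,dp>-\infty,
\]
which contradicts (\ref{edge}). So $f(\cdot,\tilde z)=0$ for an open set of $\tilde z$, and $f$ vanishes identically. For $k<0$, take $s$ negative and exchange the roles of $z$ and $\tilde z$.

All nonzero Fourier modes thus vanish for $Y=\phi(y,v)\cdot\tau_{b_1}A\cdot\tau_{-b_1}B$, with $y$ a real point of $\Pi_0(a+1)$. The numbers $a$ and $b_1$ do not depend on $k$ or $y_\perp$, and can be kept fixed as $A$ and $B$ vary slightly. By (A1), the condition that their lines avoid the cusps may then be dropped. Hence (\ref{goal}) holds on a nonempty open set of configurations.

Finally, fix $c$. Both sides of (\ref{goal}) are analytic in each coordinate on ${\cal R}\cap\tau_{-c}{\cal R}$. This set is open, connected and dense, by the argument given for $\cal R$. The identity theorem, used along chains of boxes, extends (\ref{goal}) to all of it. By (A1) it holds everywhere. This completes the induction, and the proof of Theorem \ref{main}.\qed

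\section{Logarithmic partners, and groups of infinite covolume}

Under (A1)--(A4), the correlators have the forms dictated by the full conformal group. In particular, the function $h$ in (\ref{three}) must be constant.

The logarithmic case now reduces to the known conflict between Jordan blocks and unitarity \cite{hpv}. Since $G$ is transitive on balls, (A3) holds for every sphere. So
\[
(v,v')=W\big(\phi(\infty,v)\phi(0,v')\big)
\]
defines a positive semidefinite Hermitian form on the complexified polarizations. Invariance under all dilatations gives $(\Delta v,v')=(v,\Delta v')$. If $(v,v)=0$, then (\ref{pair}), applied to a small sphere, shows that every correlator containing $\phi(x,v)$ vanishes. After these null fields are removed, $\Delta$ is diagonalizable with real eigenvalues. So neither logarithmic multiplets nor complex weights survive.

Positivity is needed for Theorem \ref{main}. The function (\ref{three}), with $\Delta>0$ and all other correlators of positive order set to zero, satisfies (A1), (A2) and (A4).

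Finite covolume is needed as well. Take the group $\Gamma_d$ of (\ref{gd}) with $d\ge5$. Its polyhedron meets $\mathbb R^d$ in a set containing an open ball $D$. Let $f_0\ge0$ be continuous, nonzero, and supported in the concentric ball of half the radius. Define
\[
f(\gamma x)=|\gamma'(x)|f_0(x)\qquad(x\in D,\ \gamma\in\Gamma_d),
\]
and $f=0$ elsewhere. The balls $\gamma D$ are disjoint, and each lies in a cube of side $\frac12$. On $\gamma D$, the function $f$ is at most a fixed multiple of the radius of $\gamma D$. So $f$ is bounded and continuous.

Let $\phi_0$ be a generalized free scalar field of weight $\Delta+1\ge d/2$. Then $\phi=f\phi_0$ is $\Gamma_d$-covariant with weight $\Delta$. It inherits (A3) and (A4) from $\phi_0$. Its correlators are continuous also at $\infty$, where they tend to zero. Its two-point function
\[
f(x)f(y)\,|x-y|^{-2\Delta-2}
\]
is not translation invariant. Thus, among the groups $\Gamma_d$ with $d\ge2$, the assumptions (A1)--(A4) imply conformal invariance exactly when $d=2,3,4$.

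\begin{thebibliography}{99}
\bibitem{sor} D. Sornette, Phys. Rep. {\bf 297} (1998) 239.
\bibitem{aakr} N. Abed-Pour, A. Aghamohammadi, M. Khorrami and M. R. Rahimi Tabar, {\em Discrete scale invariance, and its logarithmic extension}, cond-mat/0208544.
\bibitem{pol} J. Polchinski, Nucl. Phys. B {\bf 303} (1988) 226.
\bibitem{lpr} M. A. Luty, J. Polchinski and R. Rattazzi, JHEP {\bf 01} (2013) 152.
\bibitem{oai} OpenAI, {\em Scale and conformal symmetry in four-dimensional operational quantum field theory}, preprint (September 2026); see also Y. Nakayama, arXiv:2611.39283.
\bibitem{lm} M. L\"uscher and G. Mack, Commun. Math. Phys. {\bf 41} (1975) 203.
\bibitem{no} K.-H. Neeb and G. \'Olafsson, {\em Reflection positivity and conformal symmetry}, arXiv:1206.2039.
\bibitem{qiu} Z. Qiu, {\em Universal rotational invariance of two-point functions in cubic lattice models: Ising, Potts and $O(N)$}, arXiv:2611.35889.
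\bibitem{bdf} L. Boyle, M. Dickens and F. Flicker, {\em Conformal quasicrystals and holography}, arXiv:1805.02665.
\bibitem{jze} A. Jahn, Z. Zimbor\'as and J. Eisert, {\em Tensor network models of AdS/qCFT}, arXiv:2004.04173.
\bibitem{rat} J. G. Ratcliffe, {\em Foundations of Hyperbolic Manifolds} (Springer); E. B. Vinberg, Russ. Math. Surveys {\bf 40} (1985) 31.
\bibitem{sul} D. Sullivan, Bull. Amer. Math. Soc. {\bf 6} (1982) 57.
\bibitem{os} K. Osterwalder and R. Schrader, Commun. Math. Phys. {\bf 31} (1973) 83; {\bf 42} (1975) 281.
\bibitem{gla} V. Glaser, Commun. Math. Phys. {\bf 37} (1974) 257.
\bibitem{ran} T. Ransford, {\em Potential Theory in the Complex Plane} (Cambridge University Press).
\bibitem{gj} J. Glimm and A. Jaffe, {\em Quantum Physics: A Functional Integral Point of View} (Springer).
\bibitem{riv} T. J. Rivlin, {\em An Introduction to the Approximation of Functions} (Dover).
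\bibitem{koo} P. Koosis, {\em The Logarithmic Integral I} (Cambridge University Press).
\bibitem{hpv} M. Hogervorst, M. Paulos and A. Vichi, {\em The ABC (in any D) of logarithmic CFT}, arXiv:1605.03959.
\end{thebibliography}

\end{document}
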